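\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\De}{{\C D}e}
\begin{document}
\title{Proof of Drag Reduction by a Linear Tensorial Viscosity Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can one prove that a viscosity growing with the distance from the wall
lowers the drag of a channel flow? The existing evidence comes from
closures and from simulations at moderate Reynolds number, in which the
polymer conformation tensor is first frozen and then replaced by a scalar.
In this Letter we keep the frozen tensor and derive bounds valid for every
Leray--Hopf solution, at every Reynolds number and in every periodic box.
For the scalar linear profile they give a logarithmic friction law, up to
constant factors. For the tensor of a sheared dumbbell they guarantee a
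throughput proportional to the slope of the profile, which exceeds the
measured Newtonian value at long relaxation times. For explicit tensors
with a linear shear viscosity, all solutions converge to the logarithmic
profile of maximum drag reduction.
\end{abstract}
\maketitle

A trace of long flexible polymers can remove most of the friction of a
turbulent pipe or channel flow \cite{Virk,RMP}. Stretched polymers add
viscosity, so the effect requires a loss of turbulent momentum transport
that outweighs the added viscous stress. L'vov \emph{et al.}~\cite{LPPT}
attributed it to an effective viscosity that rises linearly away from the
wall. De Angelis \emph{et al.}~\cite{DA} imposed such a profile on the
Navier--Stokes equations, and their simulations gave a drag reduction of
14--42\%, growing with the slope. Those runs had friction Reynolds numbers
of at most 245, and slopes below the one predicted for maximum drag
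reduction (MDR). The purpose of this Letter is to obtain drag reduction by
a linear profile as a theorem, for all Reynolds numbers and all initial
conditions, and to reach the MDR slope. We do so by undoing one of the two
approximations on which the model of Ref.~\cite{DA} rests.

We use wall units, in which the friction velocity and the shear viscosity
at the wall equal unity. The channel $0<y<2L$ has no-slip walls and
arbitrary periods in the streamwise and spanwise directions $x$ and $z$.
Its half-width $L$ equals the friction Reynolds number, the driving force
is $\hat{\B x}/L$, and $d=\min(y,2L-y)$ is the distance from the wall. A
flow with bulk velocity $U_b$ has friction coefficient $2/U_b^2$.
Newtonian turbulence follows the empirical law \cite{Pope}
\begin{equation}
U_b\approx U_N\equiv 2.44\ln L+3 \ , \label{Newt}
\end{equation}
and drag reduction means $U_b>U_N$. With polymers the mean velocity
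saturates at Virk's MDR asymptote \cite{Virk}, which Ref.~\cite{LPPT}
writes as
\begin{equation}
V(y)=\kappa_{V}^{-1}\ln(e\,\kappa_{V}\,y)\ ,\qquad
\kappa_{V}\approx0.09\ . \label{MDR}
\end{equation}

Later work identified this asymptote, within a closure, as the edge of the
turbulent solutions \cite{Edge}, and determined the structure of the mean
conformation tensor \cite{Tensor}; see the review \cite{RMP}. Anisotropic
viscous stresses have also been studied by simulation \cite{Toonder}.
Rigorous results are much weaker. For Newtonian flow the published upper
bounds on the friction coefficient tend to a constant \cite{CD,Seis}, and
dissipation bounds for eddy-viscosity models are of the same kind
\cite{Eddy}. Global stability of Poiseuille flow has recently been extended
beyond the energy limit, but in two dimensions and at low Reynolds number
\cite{SOS}. We know of no published proof of drag reduction for the model
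of Refs.~\cite{LPPT,DA}.

That model starts from the stress of a dumbbell solution,
\[
\nu_p\big(\B\omega\cdot\B{\C R}+\B{\C R}\cdot\B\omega^{T}
-\partial_t\B{\C R}-\B U\cdot\B\nabla\B{\C R}\big)\ .
\]
Here $\B{\C R}$ is the conformation tensor, $\B\omega$ is the velocity
gradient, and $\nu_p$ is proportional to the concentration. The first
approximation of Refs.~\cite{LPPT,DA} freezes $\B{\C R}$ at a mean profile
$\B{\C R}(y)$. The second makes it isotropic. We adopt only the first.
Adding the solvent viscosity $\nu_0$, we write
\begin{equation}
\B N(y)\equiv\nu_0\B I+\nu_p\B{\C R}=
\begin{pmatrix}N_{xx}&b&0\\ b&\nu&0\\0&0&N_{zz}\end{pmatrix}.
\label{N}
\end{equation}
For a field $\B u=(u,v,w)$ with $\omega_{ij}=\partial u_i/\partial x_j$, let
\[
\B\Sigma[\B u]\equiv\B\omega\cdot\B N+\B N\cdot\B\omega^{T}-v\B N'\ ,
\]
where a prime denotes $d/dy$. The equations of motion are
$\B\nabla\cdot\B U=0$ and
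\begin{equation}
\partial_t\B U+\B U\cdot\B\nabla\B U=-\B\nabla p+\hat{\B x}/L
+\B\nabla\cdot\B\Sigma[\B U]\ . \label{NS}
\end{equation}
For $\B N=\nu\B I$ the last part of $\B\Sigma$ joins the pressure, and
Eq.~(\ref{NS}) is exactly the equation simulated in Ref.~\cite{DA}.

We assume that $\B N$ is Lipschitz, that $b''$ is bounded, and that $\nu$
is even about $y=L$. We also assume that, for some constants $\kappa\ge0$
and $A\ge1$,
\begin{equation}
\begin{gathered}
\nu\ge\max(1,\kappa d)\ ,\qquad N_{zz}\ge A\nu\ ,\\
N_{xx}\ge A\nu+2b^2/\nu\ .
\end{gathered}\label{H}
\end{equation}
The last two conditions hold with $A=1$ for the scalar model. They also
hold with $A=1$ for the tensor of dumbbells in shear with local Deborah
number $\De(y)$, Eq.~(3.6b) of Ref.~\cite{Tensor}:
\begin{equation}
\B{\C R}=\C R_{yy}
\begin{pmatrix}1+2\De^2&\De&0\\ \De&1&0\\0&0&1\end{pmatrix}.
\label{dumb}
\end{equation}
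Indeed, in this case $b=(\nu-\nu_0)\De$ and
$N_{xx}=\nu+2b^2/(\nu-\nu_0)$.

By a solution we mean a Leray--Hopf solution \cite{Temam}: a weak solution
of finite energy that obeys the energy inequality from $t=0$ and from
almost every later time. Its mean shear $S=V'$ is any weak $L^2$ limit of
the plane-averaged shear, averaged over longer and longer times.
Equation~(\ref{NS}) has a laminar solution $V_\ell(y)\hat{\B x}$, whose
shear
\[
S_\ell=V_\ell'=(1-y/L)/\nu
\]
involves only the component $\nu$. With the scalar product
\[
(f,g)\equiv\frac12\int_0^{2L}\nu fg\,dy\ ,\qquad\|f\|^2\equiv(f,f)\ ,
\]
an integration by parts gives $U_b=(S_\ell,S)$. In particular, the laminar
bulk velocity is $U_\ell=\|S_\ell\|^2$.

Our central result is the following. Call a bounded function $h(y)$, odd
about $y=L$, \emph{admissible} if
\begin{equation}
|h+b''|\le \kappa\sqrt A/(8d)\ . \label{adm}
\end{equation}
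\emph{For every admissible $h$, the mean shear of every solution satisfies}
\begin{equation}
\big\|S-\tfrac12(S_\ell+h)\big\|\le\tfrac12\|S_\ell-h\|\ .
\label{ball}
\end{equation}
\emph{If $S_\ell$ itself is admissible, every solution converges to the
laminar flow, and the energy of the difference decays at least as fast as
$\exp(-\pi^2t/80L^2)$.} Taking the scalar product with $S_\ell$ turns
Eq.~(\ref{ball}) into a bound on the throughput,
\begin{equation}
\big|2U_b-U_\ell-(S_\ell,h)\big|\le\|S_\ell\|\,\|S_\ell-h\|\ .
\label{Ub}
\end{equation}
The proof has three steps: an identity for the work of the stress, a bound
on the energy production that is uniform in $L$, and an energy estimate.
Below, $\langle\cdot\rangle$ is $\frac12\int_0^{2L}dy$ of the average over
$x$ and $z$, and the subscripts $x,y,z$ on velocities denote derivatives.

To find the work of the stress, let $\B u$ be solenoidal and zero on the
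walls. In the divergence of $\B\Sigma$ the terms $N'_{ik}\partial_kv$ from
its second and third parts cancel, leaving
\[
\B\nabla\cdot\B\Sigma[\B u]=\partial_j(N_{jk}\partial_k\B u)
-v\,(b''\hat{\B x}+\nu''\hat{\B y})\ .
\]
We have $\langle\nu''v^2\rangle=2\langle\nu(v_y^2+vv_{yy})\rangle$ and
$v_{yy}=-u_{xy}-w_{zy}$. Integrating by parts in $x$ and $z$, we obtain
\begin{align}
&\langle\B\Sigma[\B u]:\B\omega\rangle=\C D[\B u]+\langle b''uv\rangle\ ,
\label{work}\\
&\C D\equiv\big\langle N_{jk}\,\partial_j\B u\cdot\partial_k\B u
+2\nu\,(v_y^2+v_xu_y+v_zw_y)\big\rangle\ .\nonumber
\end{align}
This identity, derived for smooth data, extends by approximation to our
$\B N$ and to $\B u\in H^1$. Now put
\begin{gather*}
q=u_y+v_x\ ,\qquad r=w_y+v_z\ ,\qquad\alpha=b/\nu\ ,\\
G=u_x^2+u_z^2+w_x^2+w_z^2\ .
\end{gather*}
On each plane $y=\text{const}$, the product $w_xv_z$ has the same average
as $w_zv_x$. By incompressibility, $\B u_x\cdot\B u_y$ therefore has the
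same average as $u_xq+w_xr+2v_xv_y$. We use Eq.~(\ref{H}), drop
$(A-1)(v_x^2+v_z^2)$, and complete the squares:
\begin{align}
\C D\ge{}&\big\langle\nu\big[\tfrac12(q^2+r^2)+v_y^2+AG\big]\big\rangle
+2\big\langle\nu(v_y+\alpha v_x)^2\big\rangle\nonumber\\
&+2\big\langle\nu\big[(\alpha u_x+\tfrac12q)^2
+(\alpha w_x+\tfrac12r)^2\big]\big\rangle\ . \label{squares}
\end{align}
Only the first average will be needed. Since $\nu\ge1$,
$\langle v_xu_y+v_zw_y\rangle=-\langle v_y^2\rangle$ and
$\langle v_y^2\rangle\le\langle G\rangle$, it gives
\begin{equation}
\C D\ge\tfrac12\langle|\B\nabla\B u|^2\rangle
\ge\frac{\pi^2}{8L^2}\langle|\B u|^2\rangle\ . \label{coer}
\end{equation}
Thus the viscous form is coercive up to a term bounded by the energy. The
usual Galerkin construction \cite{Temam} then provides a global solution
for every solenoidal initial field of finite energy.

The second step is to show that, for any function $f(y)$,
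\begin{equation}
|f|\le\frac{\kappa\sqrt A}{8d}\quad\Longrightarrow\quad
|\langle fuv\rangle|\le\frac{19}{20}\,\C D[\B u]\ . \label{Hardy}
\end{equation}
In the first average of Eq.~(\ref{squares}) we replace $\nu$ by its lower
bound $\kappa d$. The inequality to be proved is then invariant under a
change of length scale, so for this step we take $L=1$. We reduce $d$
further to $m=y(2-y)/2$, which obeys $m''=-1$ and $m'^2=1-2m$. All
integrals run over $0<y<2$. We need three facts about this weight:
\begin{align}
&\textstyle\int|\psi|^2/m\le\int|\psi'|^2
&&\text{if }\psi(0)=\psi(2)=0\ ,\label{w1}\\
&\textstyle\int|\phi|^2\le\int m|\phi'|^2
&&\textstyle\text{if }\int\phi=0\ ,\label{w2}\\
&\textstyle K^2\int|\phi|^2\le(3+K)\,\C E[\phi]
&&\text{if }K>0\ ,\label{w3}
\end{align}
where $\C E[\phi]\equiv\int m(|\phi'|^2+K^2|\phi|^2)$. In Eq.~(\ref{w1})
the difference of the two sides is $\int m^2|(\psi/m)'|^2$.
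Equation~(\ref{w2}) holds because $-(m\phi')'$ has the Legendre polynomials
as eigenfunctions, with eigenvalues $j(j+1)/2$. For Eq.~(\ref{w3}), note
that $(mm')'=1-3m$ and $|m'|\le1$, so that
\[
\int(1-3m)|\phi|^2\le2\int m|\phi||\phi'|\le\C E[\phi]/K\ ,
\]
while $3\int m|\phi|^2\le3\C E[\phi]/K^2$.

Consider one Fourier mode with horizontal wavevector $\B k$. The mode
$\B k=0$ has $v=0$ and does not contribute to $\langle fuv\rangle$. For
$k>0$ write $\hat v=k\psi$ and $\B a=(\hat u,\hat w)$. Incompressibility
makes the component of $\B a$ along $\B k$ equal to $i\psi'$; call the
other component $a_\perp$. The mode contributes to $2\C D$ at least
\[
\kappa\int m\Big[\tfrac12|a_\perp'|^2+\tfrac12|\psi''+k^2\psi|^2
+k^2|\psi'|^2+Ak^2|\B a|^2\Big].
\]
Since $\mathrm{Re}\int m\psi^*\psi''=-\int m|\psi'|^2-\frac12\int|\psi|^2$,
the two middle terms integrate to
\[
\frac12\int\big[m|\psi''|^2+(k^4m-k^2)|\psi|^2\big]
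\ge\frac38\int m|\psi''|^2\ .
\]
Here we used $k^4m-k^2\ge-1/(4m)$, then Eq.~(\ref{w1}), and then
Eq.~(\ref{w2}) with $\phi=\psi'$. The contribution to $2\C D$ is therefore
at least $\frac38\kappa\,\C E[\B a]$, with $K^2=8Ak^2/3$.

For the production we use Hardy's inequality,
$\int|\psi|^2/d^2\le4\int|\psi'|^2$, which gives
\[
\Big|\int f\hat u\hat v^*\Big|\le\frac\kappa4\sqrt{\frac38}\,
\Big[K^2\int|\hat u|^2\int|\psi'|^2\Big]^{1/2}.
\]
Both $\C E[\hat u]$ and $\C E[\psi']$ are at most $\C E[\B a]$. We apply
Eq.~(\ref{w3}) to $\hat u$, and the better of Eqs.~(\ref{w2}) and
(\ref{w3}) to $\psi'$. The square bracket is then at most
\[
(3+K)\min\Big\{1,\frac{3+K}{K^2}\Big\}\,\C E[\B a]^2
\le K_0^2\,\C E[\B a]^2\ ,
\]
where $K_0=(1+\sqrt{13})/2$ solves $K_0^2=3+K_0$. The ratio of production
to dissipation in each mode is thus at most
$\frac14K_0\sqrt{8/3}<0.95$. Summing over the modes proves
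Eq.~(\ref{Hardy}).

The last step uses the background method of Hopf and of Doering and
Constantin \cite{Hopf,CD}, which extends the energy method \cite{Serrin}.
Since $h$ is odd about the centerline, $H(y)=\int_0^yh$ vanishes on both
walls. Put $\B u=\B U-H\hat{\B x}$, let $\bar u(y,t)$ be the plane average
of $u$, and let $\tilde{\B u}=\B u-\bar u\hat{\B x}$. The plane average of
$v$ vanishes. By Eq.~(\ref{work}), the energy inequality for $\B U$ and the
weak equation tested with $H\hat{\B x}$ read
\begin{align*}
&\tfrac12\tfrac{d}{dt}\langle|\B U|^2\rangle+\C D[\B U]
+\langle b''uv\rangle\le(S_\ell,h+\bar u')\ ,\\
&\tfrac{d}{dt}\langle H\hat{\B x}\cdot\B U\rangle
=\langle huv\rangle-(h,h+\bar u')+(S_\ell,h)\ .
\end{align*}
They are understood in time-integrated form. Moreover,
\[
\C D[\B U]=\|h+\bar u'\|^2+\C D[\tilde{\B u}]\ ,
\]
and $u$ may be replaced by $\tilde u$ in the averages containing $uv$. We
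subtract the second relation from the first and apply Eq.~(\ref{Hardy}) to
$\tilde{\B u}$, with $f=h+b''$. The result is
\begin{equation}
\tfrac12\tfrac{d}{dt}\langle|\B u|^2\rangle+\|\bar u'\|^2
+\tfrac1{20}\C D[\tilde{\B u}]\le(S_\ell-h,\bar u')\ . \label{key}
\end{equation}
Let $S_T$ be the average of $h+\bar u'$ over $0<t<T$. By convexity of the
norm,
\[
\|S_T-h\|^2\le(S_\ell-h,S_T-h)+\langle|\B u|^2\rangle_{t=0}/2T\ .
\]
Hence $S_T$ is bounded, and every weak limit $S$ obeys
$(S-h,S-S_\ell)\le0$. This is Eq.~(\ref{ball}). If $h=S_\ell$, the right
side of Eq.~(\ref{key}) vanishes. Since
$\C D[\B u]=\|\bar u'\|^2+\C D[\tilde{\B u}]$, Eq.~(\ref{coer}) and
Gronwall's lemma give the stated decay. This completes the proof.

The mechanism can be read from Eq.~(\ref{work}). The mean flow feels only
$\nu$, but the fluctuations draw their energy from $S+b''$ instead of $S$.
A concave profile of $\C R_{xy}$ therefore lowers the production without
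adding any friction to the mean flow. The isotropic approximation removes
this term. Laminarization by cancelling a linear coupling is familiar in
flow control \cite{Kim,Sharma}; here the cancellation comes from the frozen
polymer stress.

The Reynolds stress $W$ is controlled as well. Equations~(\ref{key}) and
(\ref{coer}) bound the energy uniformly in time. The mean momentum balance,
averaged over the two halves of the channel, is then $W=\nu(S_\ell-S)$.
Equation~(\ref{ball}) gives $\|W/\nu\|\le\|S_\ell-h\|$.

We now apply the result to the linear profile of Refs.~\cite{LPPT,DA},
$\nu=\max(1,\kappa d)$. Put $\beta=1/(\kappa L)$ and take $\beta<1$. Direct
integration gives
\begin{align}
V_\ell&=\kappa^{-1}\big[\ln(e\kappa y)-y/L+\beta/2\big]\ ,\label{Vl}\\
U_\ell&=\kappa^{-1}\big[\ln(\kappa L)-\tfrac12+\beta-\beta^2/6\big]\ ,
\label{Ul}
\end{align}
where Eq.~(\ref{Vl}) holds for $1/\kappa\le y\le L$. For $\kappa=\kappa_V$,
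$y\ll L$ and $\beta\ll1$ this is the MDR asymptote (\ref{MDR}), including
its additive constant. For the off-diagonal component we take
\begin{equation}
b(y)=\theta\int_0^y\big[U_\ell-V_\ell(s)\big]\,ds\ ,\qquad\theta\ge0\ .
\label{b}
\end{equation}
It vanishes at the walls and at the centerline, has the sign of the laminar
shear, and satisfies $b''=-\theta S_\ell$. Since
$|S_\ell|\le1/(\kappa d)$, the function $h=\vartheta S_\ell$ is admissible
whenever $|\vartheta-\theta|\le\kappa^2\sqrt A/8$. For such an $h$,
Eq.~(\ref{Ub}) places $U_b$ between $\vartheta U_\ell$ and $U_\ell$. Every
solution therefore obeys
\begin{equation}
U_b\ge\min\big\{1,\ \theta+\kappa^2\sqrt A/8\big\}\,U_\ell\ ,
\label{main}
\end{equation}
and $U_b\le U_\ell$ if $\theta\le1$. Every solution converges to $V_\ell$
if
\begin{equation}
|1-\theta|\le\kappa^2\sqrt A/8\ . \label{stab}
\end{equation}

Three cases are of interest. The first is the scalar model of
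Ref.~\cite{DA}, with $\theta=0$ and $A=1$. For $0<\kappa\le\sqrt8$ and
$L\to\infty$ we find
\begin{equation}
\frac\kappa8\ln L-O(1)\le U_b\le\frac1\kappa\ln L+O(1)\ . \label{scalar}
\end{equation}
However small the slope, the friction coefficient of every solution,
laminar or turbulent, is of order $1/\ln^2L$. The guaranteed coefficient of
$\ln L$ increases with the slope.

The second case is the diagonal tensor $\B N=\nu\,{\rm diag}(A,1,A)$, all
of whose entries are linear outside the sublayer. The coefficient of
$\ln L$ in $U_b$ is at least $\min\{1/\kappa,\kappa\sqrt A/8\}$. It exceeds
the Newtonian value $2.44$ if $\kappa<0.4$ and $\kappa\sqrt A\ge20$. All
solutions converge to $V_\ell$ once $A\ge64/\kappa^4$. Neither threshold
depends on the Reynolds number.

The third case is the dumbbell tensor (\ref{dumb}), with $A=1$. Here we
take $\nu_0<1$, so that the polymers contribute to the wall viscosity, and
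set $\De=b/(\nu-\nu_0)$. The coefficient of $\ln L$ is at least
$\min(1,\theta)/\kappa$. At $\kappa=\kappa_V$ this exceeds the Newtonian
value for every $\theta\ge0.22$, so the amplitude needs no fine tuning. At
$\theta=1$ the Reynolds stress dies out, and all solutions converge to the
MDR profile. The anisotropy needed grows only logarithmically with $L$,
since $|b|/\nu\le\theta U_\ell/\kappa$. The convergence also holds if, as
in Ref.~\cite{DA}, the throughput is imposed instead of the pressure
gradient. At $U_b=U_\ell$ the pressure gradient does no work on
$\B U-V_\ell\hat{\B x}$, and Eq.~(\ref{key}) with $h=S_\ell$ is unchanged.

The shape (\ref{b}) was chosen to fit the estimate, so it is important that
the usual dumbbell relation also yields drag reduction. Take $\nu_0=1$,
$\nu=1+\kappa d$, and the tensor (\ref{dumb}) with $\De=\tau S_\ell$. The
constant $\tau$ is the relaxation time in wall units. Then
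$b=\tau(1-y/L-S_\ell)$, and $h=-b''=\tau S_\ell''$ is admissible. In the
lower half of the channel,
\[
S_\ell=\frac{1+\beta}{\nu}-\beta\ ,\qquad
h=\frac{2\tau\kappa^2(1+\beta)}{\nu^3}\ .
\]
Integrating over $1\le\nu\le1+1/\beta$ gives
\[
(S_\ell,h)=\kappa\tau\ ,\qquad\|h\|^2\le\tau^2\kappa^3(1+\beta)^2\ .
\]
If $\|h\|^2\le2(S_\ell,h)$, then $\|S_\ell-h\|\le\|S_\ell\|$, and
Eq.~(\ref{Ub}) gives $2U_b\ge(S_\ell,h)$. Hence every solution satisfies
\begin{equation}
U_b\ge\tfrac12\kappa\tau\qquad\text{whenever}\quad
\tau(\kappa+1/L)^2\le2\ . \label{tau}
\end{equation}
The guaranteed throughput is proportional to the slope of the viscosity
profile, in line with the trend observed in Ref.~\cite{DA}. No solution is
assumed to be laminar here. Table~\ref{Table} lists some values of the
bounds.

\begin{table}[b]
\caption{Lower bounds on the bulk velocity of all solutions, evaluated from
Eqs.~(\ref{tau}), (\ref{Ul}) and (\ref{main}). The last column is
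$100[1-(U_N/U_b)^2]$, the reduction of the friction coefficient at equal
$L$ relative to the empirical law (\ref{Newt}). Reference~\cite{DA}
compares at equal throughput instead.}
\label{Table}
\begin{center}
\begin{tabular}{||c|c|c|c|c|c||}
\hline\hline
Case & $L$ & $\kappa$ & $U_b\ge$ & $U_N$ & $DR\%\ge$\\
\hline
$\tau=2000$  & 245  & 0.020 & 20.0 & 16.4 & 32\\
$\tau=2000$  & 245  & 0.027 & 27.0 & 16.4 & 63\\
$\tau=1300$  & 245  & 0.035 & 22.7 & 16.4 & 47\\
$\theta=1$   & 245  & 0.09  & 29.3 & 16.4 & 68\\
$\theta=1/2$ & 5000 & 0.09  & 31.1 & 23.8 & 41\\
$\theta=1$   & 5000 & 0.09  & 62.3 & 23.8 & 85\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

In Eq.~(\ref{tau}) the Deborah number is built from the laminar shear. For
one profile it agrees exactly with the shear that the flow attains. Keep
$\nu_0=1$ and $\De=\tau S_\ell$, put $\lambda=\sqrt\tau$, and choose
\[
S_\ell=\frac{\sinh[(L-y)/\lambda]}{\sinh(L/\lambda)}\ ,\qquad
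\nu=\frac{1-y/L}{S_\ell}\ge1\ .
\]
Then $-b''=\tau S_\ell''=S_\ell$, so $S_\ell$ is admissible and all
solutions converge to $V_\ell$. The relation $\De=\tau S$ thus holds for
the actual mean shear. The throughput is
$U_b=\lambda\coth(L/\lambda)-\lambda^2/L$, and the viscosity leaves the
wall linearly, with slope $U_b/\tau$.

The limits of these results should be stated. They concern the frozen
tensor, which is prescribed as in Ref.~\cite{DA}. They do not cover the
FENE-P dynamics and do not select the value of $\kappa_V$. The Newtonian
reference (\ref{Newt}) is empirical. For the purely scalar model the lower
bound (\ref{scalar}) lies below $U_N$, so we have not proved drag reduction
relative to the Newtonian data in that case. Our sufficient conditions ask
for strong anisotropy: $A\approx10^6$ for convergence at $\kappa_V$ in the
diagonal case, and $\tau\sim10^3$ in Table~\ref{Table}, against $52.7$ in
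the FENE-P run of Ref.~\cite{DA}. Finally, the state reached under
Eq.~(\ref{stab}) is steady, whereas experimental MDR flows fluctuate.

In conclusion, drag reduction by a linear viscosity profile can be proved
once the effective viscosity keeps its tensorial form. One inequality,
Eq.~(\ref{ball}), confines the mean shear of every solution at every
Reynolds number. It gives a logarithmic friction law for the scalar model,
a throughput growing with the slope for the dumbbell tensor, and explicit
linear profiles for which the MDR asymptote attracts all initial
conditions.

\begin{thebibliography}{99}
\bibitem{Virk} P. S. Virk, AIChE J. {\bf 21}, 625 (1975).
\bibitem{RMP} I. Procaccia, V. S. L'vov and R. Benzi, Rev. Mod. Phys.
{\bf 80}, 225 (2008).
\bibitem{LPPT} V. S. L'vov, A. Pomyalov, I. Procaccia and V. Tiberkevich,
Phys. Rev. Lett. {\bf 92}, 244503 (2004).
\bibitem{DA} E. De Angelis, C. Casciola, V. S. L'vov, A. Pomyalov,
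I. Procaccia and V. Tiberkevich, Phys. Rev. E {\bf 70}, 055301(R) (2004);
arXiv:nlin/0401005.
\bibitem{Pope} S. B. Pope, \emph{Turbulent Flows} (Cambridge University
Press, 2000).
\bibitem{Edge} R. Benzi, E. De Angelis, V. S. L'vov and I. Procaccia,
Phys. Rev. Lett. {\bf 95}, 194502 (2005).
\bibitem{Tensor} V. S. L'vov, A. Pomyalov, I. Procaccia and
V. Tiberkevich, Phys. Rev. E {\bf 71}, 016305 (2005); equation number as
in arXiv:nlin/0405022.
\bibitem{Toonder} J. M. J. den Toonder, M. A. Hulsen, G. D. C. Kuiken and
F. T. M. Nieuwstadt, J. Fluid Mech. {\bf 337}, 193 (1997).
\bibitem{CD} P. Constantin and C. R. Doering, Phys. Rev. E {\bf 51}, 3192
(1995).
\bibitem{Seis} C. Seis, arXiv:1501.00831.
\bibitem{Eddy} A. Pakzad, arXiv:1608.02655; W. Layton, arXiv:2603.11124.
\bibitem{SOS} V. Iligaray, D. Aballay and F. Fuentes, arXiv:2604.23915;
D. Darrow, E. Carlson and D. Goluskin, arXiv:2606.18232.
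\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations: Theory and
Numerical Analysis} (North-Holland, 1977), Chap.~III.
\bibitem{Hopf} E. Hopf, Math. Ann. {\bf 117}, 764 (1941); C. R. Doering
and P. Constantin, Phys. Rev. Lett. {\bf 69}, 1648 (1992).
\bibitem{Serrin} J. Serrin, Arch. Ration. Mech. Anal. {\bf 3}, 1 (1959).
\bibitem{Kim} J. Kim and J. Lim, Phys. Fluids {\bf 12}, 1885 (2000).
\bibitem{Sharma} A. S. Sharma, J. F. Morrison, B. J. McKeon,
D. J. N. Limebeer, W. H. Koberg and S. J. Sherwin, Phys. Fluids {\bf 23},
125105 (2011).
\end{thebibliography}
\end{document}
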